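# Inference in Higher-Order Bayesian Networks, Completely

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-order probabilistic program can describe a Bayesian network far larger than itself. We determine the complexity of inference *on the program*, for the simply typed calculus of Faggian, Pautasso and Vanoni. The deciding parameter is the nesting depth $k$ of thunks in types. For every $k\ge2$, exact inference is complete for $(k-1)$-fold exponential time with $(k-2)$-fold exponentially many *majority* quantifiers. Telling probability near $0$ from probability near $1$ is just as hard, even without evidence and with a fixed finite stock of types and tables. Thus exact posterior inference reduces to coarse approximation of a prior, both obey unconditional lower bounds, and both can be performed in space one exponential below the worst-case size of the network. The results extend to branching on sampled values at all types.

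## 1 Introduction

We study how much it costs to answer a query about a higher-order probabilistic model. For an ordinary Bayesian network (BN), comparing a posterior with a threshold is PP-complete [4], whereas a prior marginal is easily estimated by sampling.

*Programs and Networks.* Faggian, Pautasso and Vanoni [5] introduced a call-by-push-value calculus whose terminating, well-formed programs of ground type compile into BNs. They gave it a compositional semantics based on factors, computable at cost $O(m\cdot2^W)$. Here $m$ counts the probabilistic axioms of an intersection type derivation, and $W$ is the largest number of variables in an intermediate factor. Both parameters describe the *unrolled* model. They do not tell us whether unrolling is necessary, or whether approximation would be cheaper.

*Towards a Classification.* For first-order programs, exact inference is PSPACE-hard [7]. For simply typed programs without probabilities, tight bounds are known at every level of the type hierarchy [16, 18]. Those bounds use finite models. They do not transfer to our setting, where even a thunk of boolean type has infinitely many possible meanings.

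*This paper.* Put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$, and write $E_i$ for a bound of the form $\exp_i(n^{O(1)})$. Our contributions are the following.

- *A complete classification.* At depth $k\ge2$, exact inference is complete for the class $\mathsf{MAJ}_k$ given by $E_{k-2}$ majority quantifiers over strings of length $E_{k-1}$. At depth one it is PSPACE-complete (Theorem 3.2).
- *Approximation does not help.* At every positive depth, exact inference with evidence reduces in polynomial time to constant-error approximation without evidence.
- *Unrolling is unnecessary.* Space $E_{k-1}$ suffices, although the network can have $k$-fold exponential size.
- *Unconditional lower bounds.* For $k\ge2$, every algorithm, even a randomized one, needs $(k-1)$-fold exponential time.

Two lemmas on counting, which do not concern the calculus, are proved in the Appendix.

## 2 About Thunks, Biases, and Majorities, Informally

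*Sharing.* Let $\mathbf c\langle a\rangle$ be a conditional probability table (CPT) with parent $a$, and compare

$$!(\mathtt{let}\ a=\mathtt{sample}_d\ \mathtt{in}\ \mathbf c\langle a\rangle)\qquad\text{and}\qquad \mathtt{let}\ a=\mathtt{sample}_d\ \mathtt{in}\ !\mathbf c\langle a\rangle .$$

The first term is a coin whose bias is an average over $a$. The second draws $a$ once and returns a coin whose bias *remembers* $a$. This is the usual pattern of a hierarchical model.

*Biases as Memory.* A bias has many digits, and CPTs can take linear combinations of biases. Repeated majority-of-three reveals which way a coin leans, without damaging it. These two operations turn a coin into a stack. One thunk of fixed type can therefore remember a long random string and compute with it.

*Thunks as Quantifiers.* Place such a computation, including the drawing of the string, inside a new thunk. The new bias is an average over all strings, and amplifying it evaluates a majority quantifier. Higher-order functions can iterate this construction. That gives the lower bound.

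The upper bound follows the same pattern. We unroll the program until only first-order thunks remain, and evaluate each by summing over its own local variables. The number of nested sums is the number of nested thunks. Our bound on this nesting is one exponential below our bound on the size of the partly unrolled program.

## 3 Preliminaries on the Calculus and the Classes

### 3.1 Syntax and Semantics

We use the simply typed $\lambda_!$-calculus of [5, Sect. 3]:

$$L::=\mathsf B\mid L\otimes L\qquad P::=L\mid\ !A\qquad A::=P\mid P\multimap A$$

$$\begin{aligned}
t,u::={}&v\mid \mathtt{sample}_d\mid \mathtt{case}\ v\ \mathtt{of}\ \{\bar b\Rightarrow\mathtt{sample}_{d_{\bar b}}\}\mid \mathtt{obs}(x=b)\mid \mathtt{let}\ x=u\ \mathtt{in}\ t\\
&\mid \mathtt{letp}\ \langle x,y\rangle=v\ \mathtt{in}\ t\mid\lambda x.t\mid t\,v\mid\mathtt{der}\ v\\
v,w::={}&x\mid\mathtt t\mid\mathtt f\mid\langle v,w\rangle\mid\ !t
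\end{aligned}$$

Types $L$ are *ground* and types $P$ are *positive*. Variables have positive types, and pairs have ground components. The value $!t$ suspends $t$, and $\mathtt{der}$ runs it. A $\mathtt{case}$ is a CPT with all its rows listed.

Binders carry type annotations, and Bernoulli parameters are rationals in binary. Both count towards the size of a term. A *program* is a closed term of type $\mathsf B$.

*Depth.* Set

$$\delta(L)=0,\qquad\delta(!A)=\delta(A)+1,\qquad\delta(P\multimap A)=\max(\delta(P),\delta(A)).$$

The depth of a term is the largest depth of a type in its simple typing derivation. Depth zero corresponds to ordinary BNs, and depth one allows reusable first-order functions.

*Semantics.* Define sets $\mathcal V(P)$ of values and $\mathcal C(A)$ of computations as follows:

- $\mathcal V(L)$ consists of the boolean tuples of shape $L$, and $\mathcal V(!A)=\mathcal C(A)$;
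- $\mathcal C(P)$ consists of the finitely supported measures on $\mathcal V(P)$;
- $\mathcal C(P\multimap A)$ consists of the functions from $\mathcal V(P)$ to $\mathcal C(A)$.

A value used as a term denotes a point mass. The term $\mathtt{obs}(x=b)$ denotes the point mass at $b$ if $x$ equals $b$, and the zero measure otherwise. With pointwise sums at function types,

$$[\![\mathtt{let}\ x=u\ \mathtt{in}\ t]\!]_\rho=\sum_a[\![u]\!]_\rho(a)\,[\![t]\!]_{\rho[x\mapsto a]} .$$

The other clauses are the evident ones. Two terms are *equivalent* if they have the same denotation. This semantics validates $\beta$, $\eta$, the unit and associativity laws of $\mathtt{let}$, and the reduction rules of [5]. On a normal form it is a sum of products of CPT entries. Hence $[\![t]\!]$ is the unnormalized marginal of the BN generated by $t$.

### 3.2 The Problems and the Main Theorem

We consider two problems on programs $t$ of depth at most $k$.

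- $\mathrm{Exact}_k$: given also a rational $q\in[0,1]$, decide whether $[\![t]\!](\mathtt t)>q\,([\![t]\!](\mathtt t)+[\![t]\!](\mathtt f))$. When the evidence is possible, this asks whether the posterior exceeds $q$.
- $\mathrm{Gap}_k$: given $t$ without $\mathtt{obs}$, and promised that $[\![t]\!](\mathtt t)$ is at least $2/3$ or at most $1/3$, decide which holds.

Taking $q=1/2$ reduces the second problem to the first. Write $\mathsf M y.\,\psi$ for "more than half of the strings $y$ satisfy $\psi$".

**Definition 3.1 (Majority Classes).** Let $k\ge2$. A language $\mathcal L$ is in $\mathsf{MAJ}_k$ if there are an integer $c\geq1$ and a polynomial-time predicate $V$ such that, for $J=\exp_{k-2}((|x|+2)^c)$ and $T=2^J$,

$$x\in\mathcal L\iff \mathsf M y_1\in\{0,1\}^T\ \cdots\ \mathsf M y_J\in\{0,1\}^T.\ V(x,y_1\cdots y_J).$$

Thus $\mathsf{MAJ}_2$ is exponential time with polynomially many majority quantifiers. A majority quantifier can simulate an existential one, and the formula can be evaluated depth first. So

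$$(k-1)\text{-NEXPTIME}\ \subseteq\ \mathsf{MAJ}_k\ \subseteq\ (k-1)\text{-EXPSPACE}.$$

**Theorem 3.2 (Complexity of Inference).** *Let $k\ge2$. Under polynomial-time many-one reductions, $\mathrm{Exact}_k$ is $\mathsf{MAJ}_k$-complete and $\mathrm{Gap}_k$ is $\mathsf{MAJ}_k$-hard. Hardness holds for programs whose types and CPTs come from a finite set depending only on $k$. Moreover, $\mathrm{Exact}_1$ is PSPACE-complete and $\mathrm{Gap}_1$ is PSPACE-hard.*

The upper bounds are Proposition 5.2, and the lower bounds are Proposition 6.5.

### 3.3 Counting Procedures

A *counting procedure* is a deterministic recursive procedure $F$ from strings to natural numbers. Besides ordinary computation steps, it may ask for the value of

$$\sum_{y\in\{0,1\}^r}F(u,y),$$

with $r$ written in unary. Taking $r=0$ gives an ordinary call. Tags let us merge several procedures into one.

The *time* of $F$ bounds the input length and the number of steps of each single invocation, excluding its subcalls. Its *height* is the height of the call tree.

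**Lemma 3.3 (From Sums to Majorities).** *Let $k\ge2$. A language decided by a counting procedure of time $E_{k-1}$ and height $E_{k-2}$ is in $\mathsf{MAJ}_k$. A language decided with polynomial time and height is in PSPACE.*

**Lemma 3.4 (Signs from Residues).** *Let $X$ be an integer, and let $D\ge1$ and $\ell\ge2$ be given with $16D|X|<2^{2^{\ell-1}}$. Suppose a counting procedure of time $T$ returns $X\bmod p$ for each prime $p<2^\ell$ not dividing $D$. Then a counting procedure finds the sign of $X$ in time polynomial in $T$, $\ell$ and $\log D$, with constant additional height.*

## 4 Compiling Down to Depth One

We first name all intermediate results. *Blocks* $M$ and *instructions* $I$ are the following terms, all of positive type:

$$\begin{aligned}
M::={}&x\mid\mathtt{let}\ x=I\ \mathtt{in}\ M\mid\mathtt{letp}\ \langle x,y\rangle=z\ \mathtt{in}\ M\\
I::={}&\mathtt{sample}_d\mid\mathtt{case}\ x\ \mathtt{of}\ \{\dots\}\mid\mathtt{obs}(x=b)\mid\langle x,y\rangle\mid(\mathtt{der}\ f)\,\vec x\mid\ !(\lambda\vec x.M)
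\end{aligned}$$

The last two instructions are a *call* and a *definition*. The list $\vec x$ may be empty. We count $\mathtt{letp}$ as an instruction too, and keep bound variables distinct.

For blocks, $\mathtt{let}\ x=M\ \mathtt{in}\ M'$ abbreviates their concatenation, with $x$ renamed to the result variable of $M$. The *nesting* of a block is the largest number of definitions enclosing any point in it.

**Lemma 4.1 (Block Form).** *Every program can be turned in polynomial time into an equivalent block of no greater depth.*

*Proof.* For $t:P_1\multimap\dots\multimap P_r\multimap P$ and variables $\vec x$ of types $P_1,\dots,P_r$, define a block $\mathcal N(t;\vec x)$ equivalent to $t\,\vec x$:

$$\begin{aligned}
\mathcal N(\lambda y.t;\,x,\vec x)&=\mathcal N(t\{y\leftarrow x\};\vec x)\\
\mathcal N(t\,v;\vec x)&=\mathtt{let}\ y=\mathcal N(v)\ \mathtt{in}\ \mathcal N(t;y,\vec x)\\
\mathcal N(\mathtt{let}\ y=u\ \mathtt{in}\ t;\vec x)&=\mathtt{let}\ y=\mathcal N(u)\ \mathtt{in}\ \mathcal N(t;\vec x)\\
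\mathcal N(\mathtt{der}\ v;\vec x)&=\mathtt{let}\ f=\mathcal N(v)\ \mathtt{in}\ \mathtt{let}\ y=(\mathtt{der}\ f)\,\vec x\ \mathtt{in}\ y\\
\mathcal N(!t)&=\mathtt{let}\ f=\ !(\lambda\vec z.\mathcal N(t;\vec z))\ \mathtt{in}\ f .
\end{aligned}$$

Variables are unchanged, constants become deterministic samples, and $\mathtt{letp}$ is treated like $\mathtt{let}$. In the remaining cases we name the operands. Each subterm is translated once. Argument lists are bounded by the sizes of types, which are polynomial because binders are annotated. ∎

The next lemma is where size and nesting come apart.

**Lemma 4.2 (One Round of Inlining).** *Let $j\ge1$, and let $M$ be a block program of size $s$ and depth at most $j$. In time $2^{s^{O(1)}}$ one can compute an equivalent block of depth at most $j-1$, with at most $s2^s$ instructions and nesting at most $s^2$. All its types occur in $M$.*

*Proof.* Call a variable *top* if its type has depth $j$. The parameters and the result of a thunk have smaller depth than the thunk, so none of them is top. Nor is the result of the program. Therefore a top variable is bound by a definition and occurs only at the head of calls.

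Recursively replace each such call by a fresh copy of the corresponding body, with the arguments substituted. Then delete the top definitions. This preserves the semantics and removes all types of depth $j$.

An instruction visited in this process is identified by a sequence $(c_1,\dots,c_r,I)$ of instructions of $M$, where the $c_i$ are calls to top variables. The first member lies outside all top definitions. Each later member belongs to the definition called by its predecessor.

There is no recursion, so a definition lies entirely to the left of every call to it. Positions in the text thus strictly decrease along the sequence. Consequently there are at most $s2^s$ sequences, each of length at most $s$. This bounds the number of instructions and the running time.

The definitions enclosing a point of the output are copies of definitions enclosing the members of its sequence. Each member contributes at most $s$, so the nesting is at most $s^2$. ∎

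**Corollary 4.3 (Partial Unrolling).** *For fixed $k\ge2$, a program of size $n$ and depth at most $k$ can be turned in time $E_{k-1}$ into an equivalent block of depth at most one. The block has size $E_{k-1}$, nesting $E_{k-2}$, and types of size $n^{O(1)}$.*

*Proof.* Apply Lemma 4.1, then Lemma 4.2 for $j=k,\dots,2$. The input to the last round has size $E_{k-2}$. ∎

## 5 Inference by Counting

At depth one, every thunk has a type $!(L_1\multimap\dots\multimap L_r\multimap L)$. It therefore denotes a finite table, that is, a factor. The entries can be too long to write down, so we compute them modulo primes.

Let $D$ be the product of all denominators in the input, including that of $q$. All entries lie in $\mathbb Z[1/D]$, and so have residues modulo any prime not dividing $D$.

**Lemma 5.1 (Evaluation Modulo a Prime).** *Let a block program of depth at most one have size $s$, nesting $h$, and types of size at most $w$. Its denotation modulo a prime $p\nmid D$ is computed by counting procedures with either of the following bounds:*

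1. *time polynomial in $s$, $2^w$ and $\log p$, and height $h+O(1)$;*
2. *time polynomial in $s$, $w$ and $\log p$, and height $s+O(1)$.*

*Proof.* (1) We define $\mathrm{Eval}(M,\rho,b;y)$. The environment $\rho$ gives tuples to ground variables and tables modulo $p$ to thunk variables. The tuple $b$ is a candidate result. The string $y$ proposes a value for each ground variable bound in $M$ outside its definitions.

Start with weight $1$ and scan $M$, extending $\rho$ along the way.

- At an instruction binding ground variables, multiply the weight, modulo $p$, by the mass of the proposed value. This mass is a CPT entry, an entry of a table in $\rho$, or $0$ or $1$.
- At a definition $f=\ !(\lambda\vec x.M')$, fill in the table of $f$ by at most $2^w$ queries:
$$f(\vec a,b')=\sum_{y'}\mathrm{Eval}(M',\rho[\vec x\mapsto\vec a],b';y')\bmod p .$$

Return the weight if the result variable has value $b$, and $0$ otherwise.

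By induction on nesting, each table is the residue of the denotation of its definition. Expanding the semantic clause for $\mathtt{let}$ then gives

$$\sum_y\mathrm{Eval}(M,\rho,b;y)\equiv[\![M]\!]_\rho(b)\pmod p.$$

Only definitions cause subcalls, which gives the height bound.

(2) Store no tables. At a call, obtain the one entry needed by summing over the body of the called definition. At depth one all thunk variables are top, so the argument of Lemma 4.2 bounds the length of a chain of calls by $s$. It also shows that no body is re-entered along a chain. Hence $\rho$ still holds the right values for the free ground variables of the called body. ∎

**Proposition 5.2 (Upper Bounds).** *$\mathrm{Exact}_k\in\mathsf{MAJ}_k$ for $k\ge2$, and $\mathrm{Exact}_1\in\mathrm{PSPACE}$.*

*Proof.* Compute a block of depth at most one by Corollary 4.3, or by Lemma 4.1 when $k=1$. Let $s$ be its size, and put $H=s2^s$.

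By Lemma 4.2 the block is equivalent to one of depth zero with at most $H$ instructions. We do not construct that block. Its existence shows that $[\![t]\!]$ has mass at most $1$, and that $D^H[\![t]\!]$ has integer entries. Hence

$$X=D^{H+1}\Big([\![t]\!](\mathtt t)-q\big([\![t]\!](\mathtt t)+[\![t]\!](\mathtt f)\big)\Big)$$

is an integer with $|X|\le D^{H+1}$. We must decide whether $X>0$.

The hypothesis of Lemma 3.4 holds for some $\ell$ polynomial in $s$ and the input size. Lemma 5.1 and repeated squaring provide $X\bmod p$.

For $k\ge2$, use part (1) of Lemma 5.1. Since $2^w\le E_1$, the whole procedure has time $E_{k-1}$ and height $E_{k-2}$. For $k=1$, part (2) gives polynomial time and height. Lemma 3.3 concludes. ∎

## 6 Computing with Biases

Fix $k\ge2$ and $\mathcal L\in\mathsf{MAJ}_k$. For an input $x$, let $V$, $J$ and $T$ be as in Definition 3.1. We build a program without observations whose result is, with overwhelming probability, the truth value of $x\in\mathcal L$. In this section we identify $\mathtt t$ and $\mathtt f$ with $+1$ and $-1$.

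### 6.1 Configurations as Vectors

Consider a machine with finitely many control bits and stacks. A stack is an infinite sequence over $\{\pm1\}$, initially constant at $-1$. In each step the machine receives a symbol from $\{0,1,\#\}$ and reads its control bits and top digits. It then updates its control bits, and pushes on, pops, or leaves each stack.

We fix such a machine that stores the symbols $0$ and $1$ as they arrive, recording their number on a separate stack. It uses the $\#$ steps to evaluate $V$, and then idles. This is possible because two stacks simulate a tape.

Let $\hat x$ be a self-delimiting code of $x$. For some $R=\exp_{k-1}(n_1)$, with $n_1$ polynomial in $|x|$, the input

$$\hat x\,y_1\cdots y_J\,\#^R$$

leaves the truth value of $V(x,y_1\cdots y_J)$ in a control bit $\mathrm{acc}$. Let $N=|\hat x|+JT+R$ be the total number of steps.

Encode a configuration $\gamma$ as a vector $\xi(\gamma)\in[-1,1]^m$, where $m$ depends only on the machine. Coordinate $0$ is the constant $1$. Each control bit has a coordinate. Each stack $\sigma_1\sigma_2\cdots$ has the coordinate $\sum_i\sigma_i4^{-i}$.

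Every coordinate has absolute value at least $1/4-1/12=1/6$. The sign vector of $\xi(\gamma)$ contains the control bits and the top digits.

Pushing $\sigma$ maps a stack value $u$ to $(\sigma+u)/4$, and popping maps it to $4u-\sigma_1$. Thanks to coordinate $0$, these maps are linear once the signs are known. So for each $z\in\{\pm1\}^m$ and each symbol $a$ there is a rational matrix $G_{z,a}$, with absolute row sums at most $5$, such that

$$\xi(\gamma a)=G_{z,a}\,\xi(\gamma)\qquad\text{whenever }z=\operatorname{sgn}\xi(\gamma).\tag{1}$$

Here $\gamma a$ is the configuration reached from $\gamma$ on $a$.

### 6.2 Gates and Iterators

Let $U_1=\ !(\mathsf B^{\otimes m})$ and $U_{j+1}=\ !(U_j\multimap U_j)$, so that $\delta(U_j)=j$. Write $f\cdot s$ for $(\mathtt{der}\ f)\,s$. For $f:U_{j+1}$, write $f^i$ for its $i$-fold sequential composition.

**Lemma 6.1 (Iteration).** *For $2\le j\le k$ and $n\ge1$, there is a term of depth $k$, constructible in time polynomial in $n$, that deterministically maps $f:U_j$ to $f^{\exp_{k-j+1}(n)}$.*

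*Proof.* Put $\mathrm{sq}(f)=\ !(\lambda s.\,\mathtt{let}\ s'=f\cdot s\ \mathtt{in}\ f\cdot s')$. For $j=k$, square $n$ times by a chain of $\mathtt{let}$s. For $j<k$, apply the term for $j+1$ to $!(\lambda f.\mathrm{sq}(f))$, and apply the result to $f$. This squares $\exp_{k-j}(n)$ times. ∎

All values of type $U_1$ below denote probability distributions on $\{\pm1\}^m$. Let $\mu(s)$ be the mean vector of such a value $s$.

For a rational function table $g:(\{\pm1\}^m)^r\to[-1,1]^m$, let $\mathrm{gate}_g(s_1,\dots,s_r):U_1$ be the following thunk. It forces each $s_i$ once, obtaining $u_i$. It then uses $m$ CPTs to draw a tuple with conditional mean $g(u_1,\dots,u_r)$. Thus

$$\mu(\mathrm{gate}_g(s_1,\dots,s_r))=\mathbb E\,g(u_1,\dots,u_r)\qquad\text{for independent }u_i\sim s_i .$$

Let $\mathrm{Maj}$ be coordinatewise majority of three, and set

$$\mathrm{maj}=\ !(\lambda s.\,\mathrm{gate}_{\mathrm{Maj}}(s,s,s)),\qquad\eta=8^{-N}/12,\qquad\varepsilon=\eta/(mN).$$

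**Lemma 6.2 (Amplification).** *There is $K=\exp_{k-1}(n_2)$, with $n_2$ polynomial in $|x|$, such that $\mathrm{amp}=\mathrm{maj}^K$ has the following property. If $|\mu(s)_i|\ge\eta$, then $\mu(\mathrm{amp}\cdot s)_i$ is within $\varepsilon$ of $\operatorname{sgn}\mu(s)_i$.*

*Proof.* Majority acts on each mean by the odd, increasing map $\varphi(v)=(3v-v^3)/2$ of $[-1,1]$. For $0\le v\le1/2$ we have $\varphi(v)\ge11v/8$. For $1/2\le v\le1$,

$$1-\varphi(v)=(1-v)^2(2+v)/2\le\tfrac34(1-v).$$

So $O(\log(1/\eta)+\log(1/\varepsilon))=O(N)$ iterations suffice, and further iterations do no harm. ∎

### 6.3 Simulating the Machine

Say that $s$ *represents $\gamma$ at time $\tau\le N$* if

$$\|\mu(s)-8^{-\tau}\xi(\gamma)\|_\infty\le\tau m\varepsilon .$$

The right-hand side is at most $\eta$. The shrinking scale lets us multiply by $G_{z,a}$ while keeping means in $[-1,1]$. Put $g_a(z,u)=G_{z,a}u/8$ and

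$$\mathrm{step}_a=\ !(\lambda s.\ \mathtt{let}\ r=\mathrm{amp}\cdot s\ \mathtt{in}\ \mathrm{gate}_{g_a}(r,s)).$$

**Lemma 6.3 (One Step).** *If $s$ represents $\gamma$ at time $\tau<N$, then $\mathrm{step}_a\cdot s$ deterministically returns a value $s'$ representing $\gamma a$ at time $\tau+1$.*

*Proof.* Every coordinate of $8^{-\tau}\xi(\gamma)$ has absolute value at least $2\eta$. So $\mu(s)$ has the sign vector $z^*=\operatorname{sgn}\xi(\gamma)$, and its coordinates have absolute value at least $\eta$.

By Lemma 6.2, a sample $z$ of $r$ differs from $z^*$ with probability at most $m\varepsilon/2$. By independence, $\mu(s')=\mathbb E[G_{z,a}]\,\mu(s)/8$. Each $G_{z,a}/8$ has operator norm at most $1$ for $\|\cdot\|_\infty$. Therefore

$$\|\mu(s')-G_{z^*,a}\,\mu(s)/8\|_\infty\le m\varepsilon .$$

By (1), the vector $G_{z^*,a}\,\mu(s)/8$ is within $\tau m\varepsilon$ of $8^{-\tau-1}\xi(\gamma a)$. ∎

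Next we draw the input symbol *outside* the returned thunk:

$$\mathrm{step}_?=\ !(\lambda s.\ \mathtt{let}\ a=\mathtt{sample}_{1/2}\ \mathtt{in}\ \mathtt{let}\ r=\mathrm{amp}\cdot s\ \mathtt{in}\ \mathrm{gate}_{g_a}(r,s)).$$

Here the fair bit $a$ is an additional parent of the CPTs of the gate, selecting $g_0$ or $g_1$. It is shared by all later uses of the returned thunk.

Set $\mathrm{round}=\mathrm{step}_?^{\,T}$ and $\mathrm{finish}=\mathrm{step}_\#^{\,R}$. Suppose $s$ represents $\gamma$ at time $\tau\le N-T$. Then $\mathrm{round}\cdot s$ draws a uniform $y\in\{0,1\}^T$ and returns a value $s_y$ representing $\gamma y$ at time $\tau+T$.

### 6.4 Simulating the Quantifiers

Let $\mathrm{val}_0(\gamma)$ be the bit $\mathrm{acc}$ of $\gamma\#^R$. Let $\mathrm{val}_{j+1}(\gamma)$ be $+1$ if $\mathrm{val}_j(\gamma y)=+1$ for more than half of the $y\in\{0,1\}^T$, and $-1$ otherwise.

Let $g_{\mathsf M}(z,u)$ be the vector all of whose coordinates equal $(z_{\mathrm{acc}}-u_0)/2$. The term $u_0$ has a tiny positive mean, which will break ties. Define values of type $U_2$ by

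$$\begin{aligned}
\Phi_0&=\ !(\lambda s.\ \mathtt{let}\ s'=\mathrm{finish}\cdot s\ \mathtt{in}\ \mathrm{amp}\cdot s'),\\
\Phi_{j+1}&=\ !\big(\lambda s.\ \mathrm{amp}\cdot\ !(\mathtt{let}\ s'=\mathrm{round}\cdot s\ \mathtt{in}\ \mathtt{let}\ r=\Phi_j\cdot s'\ \mathtt{in}\ \mathtt{der}\ \mathrm{gate}_{g_{\mathsf M}}(r,s'))\big).
\end{aligned}$$

**Lemma 6.4 (Nested Majorities).** *Let $s$ represent $\gamma$ at time $\tau$, where $\tau+jT+R\le N$. Then $\Phi_j\cdot s$ deterministically returns a value $r$ with $|\mu(r)_{\mathrm{acc}}-\mathrm{val}_j(\gamma)|\le\varepsilon$.*

*Proof.* By induction on $j$. The case $j=0$ follows from Lemmas 6.3 and 6.2.

For $j+1$, put $v=2^{-T}\sum_y\mathrm{val}_j(\gamma y)$, and let $r_y$ be the value returned by $\Phi_j\cdot s_y$. Each coordinate of the mean of the thunk passed to $\mathrm{amp}$ equals

$$2^{-T}\sum_y\frac{\mu(r_y)_{\mathrm{acc}}-\mu(s_y)_0}{2}.$$

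By the induction hypothesis and the representation of $\gamma y$, this number is within $(\varepsilon+\eta)/2\le\eta$ of

$$v'=\tfrac12\,(v-8^{-\tau-T}).$$

Now $v$ is an integer multiple of $2^{1-T}$. If $v>0$, then $v'\ge2^{-T}/2\ge6\eta$. If $v\le0$, then $v'\le-8^{-N}/2=-6\eta$. So the mean has sign $\mathrm{val}_{j+1}(\gamma)$ and absolute value at least $\eta$, and Lemma 6.2 applies. ∎

**Proposition 6.5 (Lower Bounds).** *For $k\ge2$, $\mathrm{Gap}_k$ is $\mathsf{MAJ}_k$-hard, even over a fixed finite set of types and CPTs. The problem $\mathrm{Gap}_1$ is PSPACE-hard.*

*Proof.* The program first builds $\mathrm{amp}$, $\mathrm{round}$ and $\mathrm{finish}$, by Lemma 6.1 with $j=2$. It then builds $\Phi_J$.

- If $k=2$, then $J$ is polynomial in $|x|$. We define $\Phi_0,\dots,\Phi_J$ by successive $\mathtt{let}$s.
- If $k\ge3$, the passage from $\Phi_j$ to $\Phi_{j+1}$ is a single value of type $U_3$. Lemma 6.1 with $j=3$ iterates it exactly $J$ times.

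A gate with no arguments represents the initial configuration at time $0$. Apply $\mathrm{step}_a$ for the symbols of $\hat x$, then apply $\Phi_J$. Force the result and return its coordinate $\mathrm{acc}$.

This program has depth $k$, contains no observation, and is constructed in polynomial time. By Lemma 6.4, it returns the truth value of $x\in\mathcal L$ with probability at least $1-\varepsilon/2$.

Its types and CPTs depend only on $k$ and the machine. Take $\mathcal L=\mathrm{Exact}_k$, which we now know to be complete. The finite set obtained for this one language serves for the whole class.

For $k=1$, consider a quantified boolean formula with $n$ variables. Define a thunk $f_n$ evaluating its matrix by deterministic CPTs. Let $f_i$ take $i$ bits, call $f_{i+1}$ with both values of the next bit, and combine the answers according to the next quantifier. Then $\mathtt{der}\ f_0$ returns the truth value of the formula with probability one. ∎

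This completes the proof of Theorem 3.2.

## 7 The Cost of Inference

**Corollary 7.1 (Exact Reduces to Approximate).** *For every $k\ge1$, $\mathrm{Exact}_k$ reduces in polynomial time to $\mathrm{Gap}_k$.*

This is immediate from Theorem 3.2. At depth zero, the same statement would imply $\mathrm{PP}=\mathrm{BPP}$.

**Corollary 7.2 (Unconditional Lower Bound).** *For every $k\ge2$ there is $\alpha>0$ such that no bounded-error randomized algorithm solves $\mathrm{Gap}_k$ in time $\exp_{k-1}(n^\alpha)$.*

*Proof.* View $x$ as a padded description of a probabilistic machine. Run that machine on $x$ for $\exp_{k-1}(|x|)$ steps, and put $x\in\mathcal L$ if more than half of its runs do not accept. Then $\mathcal L\in\mathsf{MAJ}_k$. By diagonalization, no bounded-error machine decides $\mathcal L$ within that time on all long inputs.

The reduction to $\mathrm{Gap}_k$ has output size at most $|x|^e$ for some $e$ and all long $x$. Take $\alpha=1/(2e)$. ∎

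**Remark 7.3 (Inference versus Unrolling).** Exact inference at depth $k\ge2$ takes space $E_{k-1}$, and hence time $E_k$. By Lemma 6.1, a program of size polynomial in $n$ can apply $\mathrm{maj}$ to a coin $\exp_{k-1}(n)$ times and force the result. Its network has at least $3^{\exp_{k-1}(n)}\ge\exp_k(n)$ nodes. So the worst-case time for exact inference is a tower no higher than that for writing down the network, or for sampling all its nodes once. The general guarantee $O(m\cdot2^W)$ with $W\le m$ is one exponential higher.

## 8 Lifting the Result to Stochastic Branching

In the $\lambda_!$-calculus, sampled values select rows of tables but never affect control. Most probabilistic languages also offer $\mathtt{if}\ v\ \mathtt{then}\ t\ \mathtt{else}\ u$ at every type.

**Theorem 8.1 (Branching Is Free).** *A program with conditionals can be turned in polynomial time into an equivalent program without conditionals and of no greater depth. Hence Theorem 3.2 and its corollaries hold for the extended language.*

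*Proof.* Lemma 4.1 extends by passing the argument variables to both branches. We obtain blocks with an additional instruction $\mathtt{if}\ b\ \mathtt{then}\ M_1\ \mathtt{else}\ M_2$.

Give every thunk a first boolean parameter, its *guard*. This does not change depths. For a guard variable $g$, translate $M$ into $M^g$ as follows, using deterministic CPTs for boolean connectives.

- Calls pass $g$, and the body of a definition is translated under its own guard.
- An observation $\mathtt{obs}(x=b)$ observes that $\neg g\lor(x=b)$ is true, and returns $x$.
- A conditional runs both $r_1=M_1^{g\land b}$ and $r_2=M_2^{g\land\neg b}$, and returns $\mathrm{mux}(b,r_1,r_2)$.

At ground types, $\mathrm{mux}$ selects bitwise. At thunk types, $\mathrm{mux}(b,f_1,f_2)$ takes a guard $g$ and arguments $\vec x$. It calls $f_1$ with guard $g\land b$ and $f_2$ with guard $g\land\neg b$, and applies $\mathrm{mux}(b,\cdot,\cdot)$ to the results. Its size is polynomial in that of the type.

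For correctness, define *harmless* translated values, and a relation $\approx$ between original and translated values, by induction on types. At ground types all values are harmless, and $\approx$ is equality. A thunk $f'$ is harmless if, with a false guard and harmless arguments, it yields a probability measure on harmless values.

Call two measures *coupled* if they are the marginals of a measure on $\approx$-related pairs. Put $f\approx f'$ if $f'$ is harmless and, on related arguments, $f$ is coupled with $f'$ under a true guard.

Induction on types shows that $\mathrm{mux}$ of harmless values is harmless. It also shows that the result is related to every value to which the selected argument is related, because the unselected call has mass one. A simultaneous induction on blocks now gives two statements:

1. In a harmless environment with $g$ false, $M^g$ denotes a probability measure on harmless values.
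2. In related environments with $g$ true, $M$ and $M^g$ are coupled.

Both properties are preserved by sequencing. Definitions use the two induction hypotheses, and calls use the definitions of harmlessness and of $\approx$. An observation has no effect under a false guard, and its original effect under a true one. A conditional uses (2) for a branch with a true guard and (1) for a branch with a false guard.

Running the translated program with a true guard proves the theorem. ∎

## 9 Related Work

The calculus, its compilation into BNs, and the aim of accounting for the cost of higher-order inference are due to Faggian, Pautasso and Vanoni [5]. Their bounds concern individual derivations, and can be far better than our worst-case bounds on well-structured models.

Cozman and Mauá [3] classify inference for relational specifications of BNs, reaching classes such as PEXP. Holtzen, Van den Broeck and Millstein [7] prove PSPACE-hardness for the first-order language Dice and leave tighter bounds open. Our depth-one lower bound is of the same kind as theirs. Peterseim and Lopuhaä-Zwakenberg [13] give a fixed-parameter algorithm for first-order programs that evaluates functions separately, an idea that goes back to object-oriented BNs [9]. We know of no earlier completeness theorem for inference at higher types.

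Our upper bound combines reduction with semantic evaluation, as Terui [16] does for deterministic terms. Tsukada and Kobayashi [18] identified depth, rather than order, as the right parameter for reachability in call-by-value programs. The iterators of Lemma 6.1 are classical in the study of simple types [15].

Kobayashi, Dal Lago and Grellois [8] encode numbers in probabilities to show that almost-sure termination is undecidable for higher-order recursive programs. We borrow that use of coins, the base-four stacks of Siegelmann and Sontag [14], and von Neumann's restoration of signals by majority [11]. What we add is the nesting of shared sampling inside amplified thunks, and the matching bound on nesting after partial unrolling.

Majority quantifiers and threshold machines come from [12, 17, 19]. The classes $\mathsf{MAJ}_k$ are counting analogues of the time–alternation classes used by Berman [2]. Lemma 3.4 adapts the Chinese remaindering arguments of [1, 6].

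## 10 Conclusions

We have determined the complexity of exact and approximate inference at every positive depth of the simply typed $\lambda_!$-calculus, with or without stochastic branching. From depth two on, each further level of thunks adds one exponential to both the running time and the number of nested majorities. Evidence and exactness add nothing to the worst-case complexity.

The classification concerns recursion-free programs over finite data. It cannot extend to the untyped calculus of [5], where termination is undecidable, and it does not identify which individual programs are tractable.

## References

1. E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.*, 2009.
2. L. Berman. The complexity of logical theories. *Theor. Comput. Sci.*, 1980.
3. F. G. Cozman, D. D. Mauá. The complexity of Bayesian networks specified by propositional and relational languages. arXiv:1612.01120.
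4. A. Darwiche. *Modeling and Reasoning with Bayesian Networks*. Cambridge University Press, 2009.
5. C. Faggian, D. Pautasso, G. Vanoni. Higher order Bayesian networks, exactly. *POPL*, 2024.
6. W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. Syst. Sci.*, 2002.
7. S. Holtzen, G. Van den Broeck, T. Millstein. Scaling exact inference for discrete probabilistic programs. *OOPSLA*, 2020.
8. N. Kobayashi, U. Dal Lago, C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *LICS*, 2019.
9. D. Koller, A. Pfeffer. Object-oriented Bayesian networks. *UAI*, 1997.
10. G. H. Hardy, E. M. Wright. *An Introduction to the Theory of Numbers*. Oxford University Press.
11. J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In *Automata Studies*, 1956.
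12. I. Parberry, G. Schnitger. Parallel computation with threshold functions. *J. Comput. Syst. Sci.*, 1988.
13. B. Peterseim, M. Lopuhaä-Zwakenberg. Fixed-parameter tractable inference for discrete probabilistic programs, via string diagram algebraisation. arXiv:2604.25321.
14. H. T. Siegelmann, E. D. Sontag. On the computational power of neural nets. *J. Comput. Syst. Sci.*, 1995.
15. R. Statman. The typed λ-calculus is not elementary recursive. *Theor. Comput. Sci.*, 1979.
16. K. Terui. Semantic evaluation, intersection types and complexity of simply typed lambda calculus. *RTA*, 2012.
17. J. Torán. Complexity classes defined by counting quantifiers. *J. ACM*, 1991.
18. T. Tsukada, N. Kobayashi. Complexity of model-checking call-by-value programs. *FoSSaCS*, 2014.
19. K. W. Wagner. The complexity of combinatorial problems with succinct input representation. *Acta Inform.*, 1986.

## Appendix: Complements to Sect. 3 (Counting Procedures)

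**Proof of Lemma 3.3.** The PSPACE statement follows by evaluating the sums depth first.

For the other statement, fix an input $x$, and let $T$ and $h$ be the bounds on time and height. Define total functions $F_0,\dots,F_h$ by running $F$ for at most $T$ steps, answering the queries of $F_{j+1}$ with $F_j$. An invocation returns $0$ if it runs out of time, or if it makes a query at level $0$. All values are below $2^T$, and $F_h(x)=F(x)$.

A *literal of level $j$* is a claim $F_j(u)=z$, the negation of one, or a truth constant. Literals of level $0$ can be checked directly.

A claim $F_{j+1}(u)=z$ holds exactly when there is a list of answers under which the invocation returns $z$, and every answer in the list is right. Consider an answer $z_i$ to a query $(u_i,r_i)$. Let $W$ be the set of triples $(y,z',z'')$ with $y\in\{0,1\}^{r_i}$ and $0\le z',z''<2^T$. Put

$$\psi(y,z',z'')\iff z''<z'\ \text{ and }\ F_j(u_i,y)=z' .$$

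The number of triples satisfying $\psi$ is the queried sum. So $z_i$ is right exactly when at least $z_i$ triples satisfy $\psi$ and at least $|W|-z_i$ satisfy $\neg\psi$. For a fixed triple, both $\psi$ and $\neg\psi$ are literals of level $j$.

Existential and universal quantifiers are special cases of "for at least $\theta$ strings". Negation passes through such a threshold quantifier by changing $\theta$. Three threshold quantifiers therefore reduce a literal by one level: one chooses the list, one chooses a query and one of its two tests, and one ranges over triples.

Thus $F(x)=1$ is expressed by $3h$ threshold quantifiers over strings of length $O(T^2)$. Each length, each threshold, and the final truth value can be computed from $x$ and the preceding strings in time polynomial in $T$ and $h$.

It remains to use majorities only. Choose $c$ in Definition 3.1 so that $J\ge3h$ and $r=2^J-1$ exceeds all these lengths. Pad every string to length $r$, scaling its threshold $\theta$ accordingly. Unless $1\le\theta\le2^r$, the quantifier has a constant truth value, which we pass on to the end.

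Otherwise add one more bit. Strings with new bit $0$ keep their meaning. Among strings with new bit $1$, exactly $2^r-\theta+1$ lead to the constant true, and the others to false. More than half of all strings now succeed exactly when at least $\theta$ of the old ones did. Unused quantifiers bring the total to $J$. ∎

**Proof of Lemma 3.4.** With constant extra height, a counting procedure can quantify over strings of polynomial length. It can also find a least witness, by binary search. So it can test primality, find the least generator $g_p$ of $(\mathbb Z/p)^\times$, and compute discrete logarithms.

Let $\mathcal P$ be the set of primes below $2^\ell$ that do not divide $D$, and let $\Pi$ be their product. By Chebyshev's estimate (see [10, Ch. XXII]), the product of all primes below $2^\ell$ is at least $2^{2^{\ell-1}}$. Hence $\Pi>16|X|$.

For $p\in\mathcal P$, we obtain $\Pi/p$ modulo $p$ by summing the discrete logarithms of the other members of $\mathcal P$ and exponentiating. Let $h_p$ be its inverse modulo $p$. The Chinese remainder theorem gives

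$$\frac{2^jX}{\Pi}\equiv\sum_{p\in\mathcal P}\frac{2^jXh_p\bmod p}{p}\pmod 1 .$$

Truncate each summand to $\ell+5$ binary places, add, and reduce modulo $1$ to a number $\theta_j\in[-1/2,1/2)$. Modulo $1$, it differs from $2^jX/\Pi$ by less than $1/32$.

Find the least $j<2^{2\ell}$ with $|\theta_j|\ge1/8$. If $X=0$, there is none.

Otherwise let $j_0$ be least with $2^{j_0}|X|/\Pi\ge5/32$. Then $j_0\le\log_2\Pi<2^{2\ell}$. Since $|X|/\Pi<1/16$, minimality gives $2^{j_0}|X|/\Pi<5/16$. So no wraparound occurs at any index up to $j_0$, and $|\theta_{j_0}|\ge1/8$. The index $j$ found is therefore at most $j_0$, and $\theta_j$ has the sign of $X$.

The procedure nests a constant number of sums above the computation of $X\bmod p$, and handles only numbers of polynomial length. ∎
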